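\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[square,comma,numbers,sort&compress]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\def\reals{\mathbb{R}}
\def\E{\mathbb{E}}
\def\H{\mathcal{H}}
\def\O{\mathcal{O}}
\def\o{\mathfrak{o}}
\def\rhob{\boldsymbol{\rho}}
\def\g{\mathbf{g}}
\def\p{\mathbf{p}}
\def\q{\mathbf{q}}
\def\r{\mathbf{r}}
\def\s{\mathbf{s}}
\def\vb{\mathbf{v}}
\def\w{\mathbf{w}}
\def\x{\mathbf{x}}
\def\y{\mathbf{y}}
\def\z{\mathbf{z}}
\def\0{\mathbf{0}}
\def\val{\mathrm{val}}
\def\Ent{\mathrm{Ent}}

\title{Efficient Market-Making Is Equivalent to Efficient Online Learning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
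The standard way to design a market maker over a large outcome space is to find a tractable convex cost function. Such a function always yields an efficient no-regret learning algorithm. The converse has been known only for algorithms that already come with a convex potential. For the rest, a suitable cost function is known to exist, but no efficient way to evaluate one was known.

We prove the converse in general. Take any space of $K$ securities with bounded payoffs, any norm, and any online algorithm with regret $\sqrt{Ln}$ after $n$ rounds. Using the algorithm as a black box, we build a market maker whose first $T$ quotes all agree, to accuracy $\epsilon$, with a single convex cost function of depth $\beta$ and worst-case loss $O(\beta L\log^4(T/\epsilon))$. The overhead in running time is polynomial, and prices can be confined to any tractable relaxation of the convex hull of the payoffs. Up to logarithmic factors, therefore, convex cost functions are as powerful as arbitrary efficient market makers, and Follow the Regularized Leader is as powerful as arbitrary efficient learners. Our market maker builds its cost function as it goes and remembers its earlier quotes. We show that this is necessary: a black-box reduction without memory has loss $\Omega(\beta K)$ even when $L=O(\log K)$.
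\end{abstract}

\newpage

\section{Introduction}

A \emph{prediction market} turns bets into forecasts. Consider a market on a national election that lists, for each pair of states, a security worth \$1 if the same party carries both. An \emph{automated market maker} quotes a price for any bundle of these securities at any time, and its prices tell an observer how the states are expected to move together. The designer of such a market wants three things. The market should be deep, so that a small order does not swing the prices. The market maker's worst-case loss should be small. And quotes should be quick to compute, even though there are exponentially many outcomes. The Logarithmic Market Scoring Rule (LMSR)~\cite{H03} meets the first two goals, but is \#P-hard to run for many natural securities~\cite{CFLPW08}. A separate market for each security is deep and fast, but its loss grows with the number of securities.

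Abernethy, Chen, and Vaughan~\cite{ACV10,ACV13} gave the framework within which these goals are usually balanced. They showed that a few natural conditions force a market maker to charge according to a convex \emph{cost function}, and that such a function can be specified by a convex set of prices together with a regularizer on that set. If the natural price set is intractable, it may be relaxed. This turns market design into a search for a tractable convex program. It does not tell us for which securities the search can succeed, or whether a market maker of some entirely different kind could succeed where it fails.

Online learning suggests an answer. \citet{CV10} showed that a deep market with bounded loss is a no-regret learning algorithm, and that convex cost functions correspond to one particular family of algorithms, Follow the Regularized Leader (FTRL). An arbitrary learning algorithm, however, looks nothing like a market. Its predictions may jump, may depend on the order of its inputs, and may lower the price of a security that was just bought. \citet{SST11} proved that a regularizer with nearly optimal regret always exists, but they point out that it may be intractable, so that a different kind of algorithm may be needed in practice. Efficient learning could thus have been strictly easier than efficient market-making.

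In this paper, we show that it is not. We give a polynomial-time, black-box reduction that turns any no-regret algorithm for a given list of securities into a market maker for them. Everything this market maker says is consistent with one convex cost function, and its trade-off between depth and loss matches the algorithm's regret up to logarithmic factors (Theorem~\ref{thm:main}). So a security space admits a good efficient market exactly when it can be learned efficiently. It follows that an efficient market maker gains almost nothing by giving up path independence or convexity, and that FTRL is universal among \emph{efficient} online algorithms.

The cost function is not written down in advance. It is a convex program over a list that gains one entry with each quote, and each entry is chosen so that it does not disturb the quotes already given. We then show that some such use of memory cannot be avoided. If every quote must be computed from scratch, no black-box reduction does better, up to a constant factor, than running a separate market for each security (Theorem~\ref{thm:memory}).

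\paragraph{Preliminaries and Related Work:}

There are $K$ securities and a set $\O$ of outcomes. A bundle $\r\in\reals^K$ pays $\rhob(\o)\cdot\r$ in outcome $\o$. We write $\H$ for the closed convex hull of the payoff vectors, and $h(\q)=\sup_{\o}\rhob(\o)\cdot\q$ for the largest possible payout on $\q$. Bundles are measured in an arbitrary norm $\|\cdot\|$ with dual $\|\cdot\|_*$, scaled so that $\|\rhob(\o)\|_*\le1$. The main example is the $\ell_1$ norm, which counts shares, with payoffs in $[0,1]$. Logarithms are natural.

By a \emph{cost function} we mean a convex, differentiable $C:\reals^K\to\reals$. When traders hold $\q$, the bundle $\r$ costs $C(\q+\r)-C(\q)$ and the prices are $\nabla C(\q)$. The \emph{worst-case loss} is $\sup_\q\,(h(\q)-C(\q)+C(\0))$. We say that $C$ has \emph{depth} $\beta$ if
\[
D_C(\q+\r,\q):=C(\q+\r)-C(\q)-\nabla C(\q)\cdot\r\le\frac{\|\r\|^2}{2\beta}\qquad\text{for all }\q,\r,
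\]
so that the bid-ask spread of $\r$ is at most $\|\r\|^2/\beta$. In the main example, LMSR attains depth $\beta$ with loss $O(\beta\log|\O|)$, and separate markets attain it with loss $O(\beta K)$.

A cost function satisfies three of the five conditions of~\cite{ACV10} automatically: path independence, existence of instantaneous prices, and information incorporation. If its loss is bounded, its prices come arbitrarily close to every point of $\H$, which is expressiveness. If its prices stay in $\H$, it also offers no arbitrage. We fix a compact convex \emph{price space} $\Pi$ that contains $\H$ and lies in the dual unit ball, and assume that $\Pi$ and the norm are tractable (the appendix gives the exact convention). One may take $\Pi=\H$ when $\H$ is tractable, and the dual unit ball is always allowed.

The existence of good regularizers goes back to Pisier's renorming theorem~\cite{P75}, which~\cite{SST11} carried over to online learning. \citet{GSJ24} removed the logarithmic gap in~\cite{SST11} and showed how to compute an optimal regularizer for symmetric problems, in time exponential in the dimension. They do not assume that an efficient learner is given. We do assume this, and need only polynomial time. On the market side, \citet{DLP12} and \citet{KDLB16} generate constraints or outcomes while the market runs, in order to remove arbitrage from a cost function chosen beforehand. \citet{NNFW26} use online learning to adapt a market's liquidity.

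Two ingredients of our construction have precedents. Answering queries so that they fit a function determined only afterwards is the idea of the resisting oracle~\cite{NY83}. The closest algorithmic use of it that we know is by \citet{KMJB24}, who turn inexact answers about a given convex function into exact answers about a nearby one. In our setting there is no function to start from. Our regularizer is a multiscale rate-distortion functional, and its analysis adapts the chaining of mutual information~\cite{AAV18}. Related functionals describe suprema of Gaussian processes~\cite{L25}.

\section{A Reduction from Market-Making to Online Learning}

We first state the equivalence and then build the market maker in three steps. Section~\ref{sec:runs} extracts constraints on prices from the learner. Section~\ref{sec:rd} turns a finite list of prices obeying these constraints into a deep cost function. Section~\ref{sec:grow} shows how to grow the list.\footnote{Proofs are collected in the appendix.}

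\subsection{Stating the Equivalence}

\begin{definition}
For $L\ge1$, an \emph{$L$-learner} is a deterministic algorithm that, having seen bundles $\r_1,\ldots,\r_{s-1}$ of norm at most $1$, outputs a vector $\p_s$ with $\|\p_s\|_*\le1$, in such a way that for every $n$ and every sequence,
\[
h(\r_1+\cdots+\r_n)-\sum_{s=1}^n\p_s\cdot\r_s\le\sqrt{Ln}.
\]
\end{definition}

This is the usual regret guarantee of online linear optimization. The predictions need not be stable and need not lie in $\Pi$.\footnote{Randomized learners with expected regret $\sqrt{Ln}$ are also covered. By linearity, the mean prediction is an $L$-learner. Independent replays estimate it in round $s$ to within $1/\sqrt s$, which replaces $L$ by $9L$ and makes our results hold with high probability. For the $\ell_1$ norm it is even enough to have a learner that sees one security per round: show it $\mathrm{sign}(r_i)\mathbf{e}_i$ with probability $|r_i|$.}

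One direction of the equivalence is the argument of \citet{CV10}. We record it in a form that assumes none of the five conditions.

\begin{proposition}\label{prop:converse}
Consider a deterministic market maker whose behavior may depend on the entire history. Suppose that before each trade it posts prices $\p$ with $\|\p\|_*\le1$, that it charges at most $\p\cdot\r+\|\r\|^2/(2\beta)$ for a bundle $\r$, and that it never loses more than $\Lambda$. Then it yields a $\max\{1,24\Lambda/\beta\}$-learner that simulates one trade per round.
\end{proposition}

For the other direction, we view a market maker as answering \emph{queries}. The $t$th query is a quantity vector $\q_t$, and the answer is a number $\hat C_t$ together with a price vector $\hat\p_t$. A trade is charged the difference between the answers at its two endpoints. Queries may be chosen adaptively and need not lead to trades. A repeated query receives its old answer, so charges are exactly path independent.

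\begin{theorem}\label{thm:main}
Let $\beta>0$, $T\ge3$, and $0<\epsilon\le1/2$. There is a deterministic market maker, using an $L$-learner only as a black box, with the following property. For every sequence of at most $T$ queries there is a cost function $C$ with prices in $\Pi$, depth $\beta$, and worst-case loss $O(\beta L\log^4(T/\epsilon))$, such that for every $t$,
\[
|\hat C_t-C(\q_t)|\le\beta\epsilon\qquad\text{and}\qquad\|\hat\p_t-\nabla C(\q_t)\|_*\le\epsilon .
\]
Answering the $t$th query takes a number of operations and calls to the learner that is polynomial in $t$, $K$, $L$, $1/\epsilon$, $\log T$, and $\max_{s\le t}\|\q_s\|/\beta$.
\end{theorem}

The constant in the loss bound is absolute, and the bound depends on neither $K$ nor $|\O|$ except through $L$. The function $C$ depends on the queries, but every transcript is one that a fixed cost function would have produced, up to the stated accuracy. When $\Pi=\H$, this function satisfies all five conditions.

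In Sections~\ref{sec:runs}--\ref{sec:grow} we work in units in which the depth is not yet $\beta$, and we rescale at the end. We use an integer $m\ge2$, which will be of order $\log(\epsilon^{-1}\log T)$, and set
\[
\delta_k=2^{-k},\qquad\tau=4^{-m},\qquad\eta=\frac1{3m},\qquad\kappa=72000\,m^2\log T .
\]

\subsection{Turning a Regret Bound into Constraints on Prices}
\label{sec:runs}

We keep $m$ copies of the learner, one for each trade size $\delta_1,\ldots,\delta_m$. A \emph{run} $\sigma$ is a finite sequence of steps $(k,\r)$ with $1\le k\le m$ and $\|\r\|\le\delta_k$. The step $(k,\r)$ shows the bundle $\r/\delta_k$ to copy $k$. Let $\p(\sigma,k)$ be the prediction of copy $k$ after the run $\sigma$. The \emph{position} $\z(\sigma)$ is the sum of the bundles in $\sigma$. The \emph{balance} $u(\sigma)$ equals $mL/4$ for the empty run, and appending the step $(k,\r)$ to $\sigma$ increases it by $\p(\sigma,k)\cdot\r+\delta_k^2$.

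If copy $k$ has seen $n_k$ steps, its regret in these units is at most $\delta_k\sqrt{Ln_k}\le L/4+n_k\delta_k^2$. Summing over $k$ shows that the balance always covers the payout:
\begin{equation}\label{eq:sound}
h(\z(\sigma))\le u(\sigma).
\end{equation}

The market maker stores a finite set $S$ of runs, which initially contains only the empty run. Let $F(S)$ be the set of affine functions $\ell(\z)=a+\x\cdot\z$ with slope $\x\in\Pi$ such that $\ell(\z(\sigma'))\le u(\sigma')$ for every one-step extension $\sigma'$ of a run in $S$. Maximizing over the last step, this says that
\begin{equation}\label{eq:feasible}
\ell(\z(\sigma))+\delta_k\|\x-\p(\sigma,k)\|_*\le u(\sigma)+\delta_k^2\qquad\text{for all }\sigma\in S\text{ and all }k.
\end{equation}
Let $U_S(\z)=\max_{\ell\in F(S)}\ell(\z)$. The set $F(S)$ shrinks as $S$ grows. By~\eqref{eq:sound} it always contains the true payoffs $\z\mapsto\rhob(\o)\cdot\z$, so $U_S\ge h$. The constraint from the empty run gives $\ell(\0)\le mL$ for every $\ell\in F(S)$.

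The function $U_S$ is convex, but it has kinks. The next lemma removes the kink at any one point, down to scale $\tau$.

\begin{lemma}\label{lem:anchor}
Given $S$ and $\z$, one can compute in polynomial time a number $u\le U_S(\z)+\tau$ and a set $S'\supseteq S$, obtained by adding at most $K+2$ one-step extensions of runs in $S$, with the following property. There is a vector $\y$ such that every $\ell\in F(S')$, with slope $\x$, satisfies
\[
\ell(\z)\le u\qquad\text{and}\qquad\|\x-\y\|_*^2\le64\,(u-\ell(\z)+\tau).
\]
\end{lemma}

We call $(\z,u)$ an \emph{anchor}. From now on, any two feasible functions that nearly reach the height $u$ at $\z$ have nearly the same slope. It is tempting simply to quote $U_S$, but exploring a new point can lower $U_S$ at old points and so contradict earlier quotes. Quoting the maximum of all the tangents used so far avoids the contradiction, but brings the kinks back. We need a way to smooth this maximum that is unaffected by tangents yet to come.

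\subsection{Designing the Cost Function via Rate-Distortion}
\label{sec:rd}

A \emph{list} consists of $n\le T$ entries $(\z_j,u_j,\ell_j)$, where $\ell_j$ is affine with slope $\x_j\in\Pi$. We require that there be vectors $\y_1,\ldots,\y_n$ such that for all $i\le j$,
\begin{equation}\label{eq:list}
d(j,i):=u_i-\ell_j(\z_i)\ge0\qquad\text{and}\qquad\|\x_j-\y_i\|_*^2\le64\,(d(j,i)+\tau).
\end{equation}
This is what Lemma~\ref{lem:anchor} provides if each $\ell_j$ is feasible once anchor $j$ has been set.

We could run LMSR over the entries, treating them as outcomes. But entropy rewards repetition, so later entries resembling an old one would raise the cost at old queries. We instead reward a distribution over entries only for being hard to \emph{compress}.

Entry $j$ may be described by the \emph{labels} $1,\ldots,j$, at distortions $d(j,1),\ldots,d(j,j)$, or by a private label $j^*$, at distortion $d(j,j^*)=0$. A \emph{code} $\pi$ assigns to each entry $j$ a distribution $\pi^j$ over sequences of $m$ of its labels. Given weights $\w$ in the simplex $\Delta_n$, draw $J\sim\w$ and then $(Y_1,\ldots,Y_m)\sim\pi^J$, and let $Y_0$ be a constant. With $I$ denoting mutual information and $\Ent$ denoting entropy, define
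\[
\Psi(\w,\pi)=\sum_{k=1}^m\Big(\E\,d(J,Y_k)+\delta_k^2\,I(J;\,Y_{k-1},Y_k)\Big),\qquad
\Phi(\w)=\min_\pi\Psi(\w,\pi)+\tau\,\Ent(\w).
\]
Using only private labels shows that $0\le\Phi\le\log T$. The cost function of the list is
\begin{equation}\label{eq:C0}
C_0(\q)=\max_{\w\in\Delta_n}f_\q(\w),\qquad\text{where}\quad f_\q(\w)=\sum_{j=1}^nw_j\ell_j(\q)+\eta\,\Phi(\w).
\end{equation}
Write $\x(\w)=\sum_jw_j\x_j$. Grouping together the weights with the same value of $\x(\w)$ puts~\eqref{eq:C0} in the conjugate form of~\cite{ACV10}, with the convex hull of the slopes as the price space.

\begin{lemma}\label{lem:depth}
For every list, $C_0$ is a cost function with prices in $\Pi$ and $D_{C_0}(\q+\r,\q)\le\kappa\|\r\|^2/8$. Moreover, for all $\q$ and $\w$,
\[
\|\x(\w)-\nabla C_0(\q)\|_*^2\le\frac\kappa2\,\big(C_0(\q)-f_\q(\w)\big).
\]
\end{lemma}

The idea is that under an optimal code, the label $Y_k$ locates the slope $\x_J$ to within about $\delta_k\sqrt{\log T}$. If two distributions have different mean slopes, then at some scale their labels must be distinguishable. Mixing the two therefore raises the mutual information at that scale, which makes $\Phi$ strongly concave. No property of the norm is used.

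\subsection{Extending the Cost Function without Changing Past Quotes}
\label{sec:grow}

Suppose that the list has $t-1$ entries and the query $\q=\q_t$ arrives. We choose entry $t$ by solving a game. One player picks weights $\w\in\Delta_t$ and a candidate $\ell\in F(S)$ for $\ell_t$. The other picks a code $\pi$ in which $\pi^t$ avoids the label $t$, whose anchor does not exist yet. The payoff and the value are
\[
G(\w,\ell,\pi)=\sum_{j<t}w_j\ell_j(\q)+w_t\ell(\q)+\eta\,\Psi(\w,\pi),\qquad
\val(S)=\min_\pi\max_{\w,\,\ell\in F(S)}G(\w,\ell,\pi),
\]
where $\Psi$ is computed with $\ell_t=\ell$.

What makes this game useful is that distortion is affine in $\ell$. For $i<t$, let $c_i$ be $\eta$ times the expected number of occurrences of the label $i$ under $\pi^t$, and let $c=\sum_{i<t}c_i\le1/3$. Then $\ell$ enters $G$ only through $w_t$ times the quantity
\begin{equation}\label{eq:shift}
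\ell(\q)+\sum_{i<t}c_i\big(u_i-\ell(\z_i)\big)=(1-c)\,\ell(\z(\pi))+\sum_{i<t}c_iu_i,
\qquad\text{where}\quad\z(\pi)=\frac{\q-\sum_{i<t}c_i\z_i}{1-c}.
\end{equation}
Against a given code, the whole infinite family $F(S)$ thus matters only through its height at the single point $\z(\pi)$. That is where we put the new anchor. The market maker proceeds as follows.

\begin{enumerate}
\item Find a code $\pi$ with $\max_{\w,\,\ell\in F(S)}G(\w,\ell,\pi)\le\val(S)+\tau$, and set $\z_t=\z(\pi)$.
\item Apply Lemma~\ref{lem:anchor} to $S$ and $\z_t$, obtaining $u_t$ and $S'$.
\item Estimate $\val(S)$ and $\val(S')$ to within $\tau$. If the second estimate is more than $3\tau$ below the first, replace $S$ by $S'$ and return to step 1.
\item Find $\w^t\in\Delta_t$ and $\ell_t\in F(S')$ with $\min_{\pi'}G(\w^t,\ell_t,\pi')\ge\val(S')-\tau$. Append $(\z_t,u_t,\ell_t)$ to the list and replace $S$ by $S'$. Answer with the estimate of $v_t:=\val(S')$ and the prices $\x(\w^t)$.
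\end{enumerate}

\begin{lemma}\label{lem:consistent}
This procedure produces a list, and answers the $t$th query in time polynomial in $t$, $K$, $L$, $1/\tau$, $\log T$, and $\max_{s\le t}\|\q_s\|$. If $C_0$ and $f$ are defined by the \emph{final} list, and $\w^t$ is padded with zeros, then for every $t$,
\[
h(\q_t)-\tau\le v_t-\tau\le f_{\q_t}(\w^t)\le C_0(\q_t)\le v_t+8\tau\log T .
\]
\end{lemma}

The last inequality is the important one. Every later entry can imitate the code of entry $t$, using the label $t$ in place of $t^*$. Later entries then reveal no additional information, and the distortion they incur at anchor $t$ is paid for by how far they fall below it. However many of them there are, they cannot noticeably raise the cost at $\q_t$.

Lemma~\ref{lem:consistent} controls the loss at the points that were queried. To control it everywhere else, we combine $C_0$ with the following function, which is never evaluated. The lemma is a version of the existence results of~\cite{P75,SST11,GSJ24}, and we include a short proof.

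\begin{lemma}\label{lem:pisier}
If an $L$-learner exists, then there is a cost function $V$ with prices in $\H$ such that $h\le V\le h+L$ and $D_V(\q+\r,\q)\le8\|\r\|^2$ for all $\q$ and $\r$.
\end{lemma}

The function $C$ of Theorem~\ref{thm:main} is a rescaled smooth maximum of $C_0$ and a downward shift of $V$.

\subsection{Some Consequences}

Composing Proposition~\ref{prop:converse} with Theorem~\ref{thm:main} shows that path independence and information incorporation are almost free, even for a designer with limited computation.

\begin{corollary}
If a polynomial-time market maker of any kind satisfies the hypotheses of Proposition~\ref{prop:converse}, then there is a polynomial-time market maker as in Theorem~\ref{thm:main} with the same $\beta$ and worst-case loss $O((\Lambda+\beta)\log^4(T/\epsilon))$.
\end{corollary}

Read in the language of learning, the theorem is a computational counterpart of the universality theorem of \citet{SST11}.

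\begin{corollary}\label{cor:ftrl}
Given a polynomial-time $L$-learner, a horizon $n\ge3$, and a step size $\gamma>0$, there is an online algorithm running in time polynomial in $n$, $K$, $L$, and $\gamma$ with the following property. For every input sequence, its predictions are within $1/n$ of those of FTRL with step size $\gamma$ and a regularizer $R$, which may depend on the sequence. This regularizer is $1$-strongly convex with respect to $\|\cdot\|_*$, its domain lies between $\H$ and $\Pi$, and $\sup_\H R-\inf R=O(L\log^4n)$. For a suitable $\gamma$, both the regret and the total movement $\sum_s\|\p_{s+1}-\p_s\|_*$ are $O(\sqrt{Ln}\log^2n)$.
\end{corollary}

Thus any efficient learner can be made stable, although the original may move a constant distance in every round.

When securities are traded in whole shares, the error in the charges can be removed altogether, at the price of a slight relaxation of the price space.

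\begin{proposition}\label{prop:exact}
Suppose that the norm is $\ell_1$, that all queries are integer vectors, and that $\epsilon\le1/(64\beta^2)$. Then the numbers $\hat C_t+16\beta\epsilon\|\q_t\|_2^2$ are \emph{exactly} the values at $\q_t$ of a cost function with depth $\beta/2$ and worst-case loss $O(\beta L\log^4(T/\epsilon))$. Its prices at any $\q$ are within $32\beta\epsilon(1+\|\q\|_\infty)$ of $\Pi$.
\end{proposition}

As an example, consider pair betting on a race among $N$ competitors, with $\Pi$ the generalized order matrices used in~\cite{ACV10}. A quadratic regularizer loses on the order of $\beta N^2$. The online gambling algorithm of \citet{HKS12} has $L=O(N\log^3N)$, so Theorem~\ref{thm:main} gives a market on the same price space that loses $\beta N$ times logarithmic factors. That algorithm is itself based on a regularizer, and one could build a market from it by hand. The theorem shows that nothing beyond its regret bound is needed, and that the same will be true of any future algorithm.

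\section{Removing the Market Maker's Memory}

Our market maker keeps a record of its past quotes. One might hope for more, namely a procedure that uses the learner to evaluate one cost function fixed in advance. We now show that no black-box procedure can do this.

In this section the norm is $\ell_1$ and $\Pi=[-1,1]^K$. (An affine change of the payoffs moves them into $[0,1]$ and affects only the constants.) A \emph{memoryless reduction} with budget $Q$ is a deterministic algorithm that knows $K$, $L$, $\beta$, and $\O$, and has black-box access to the learner and to $\rhob$. On input $\q$ it starts from scratch and outputs a number. In doing so it may show bundles to fresh copies of the learner and look up the payoff vectors of outcomes, at most $Q$ times in all. It is \emph{valid} if, for every payoff function with values in $\Pi$ and every $L$-learner for it, the output is within $\beta$, for all $\q$, of some cost function of depth $\beta$.

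\begin{theorem}\label{thm:memory}
Let $\nu=\lceil2\log(120Q)\rceil$, $\O=\{0,1\}^\nu$, and $L=36\nu$. For every valid memoryless reduction with budget $Q$, there are a payoff function and an $L$-learner for which every such cost function has worst-case loss at least $\beta(K/144-6)$.
\end{theorem}

If $Q$ is polynomial in $K$, then $L=O(\log K)$. Theorem~\ref{thm:main} then gives a loss of $\beta$ times logarithmic factors, while a memoryless reduction loses $\Omega(\beta K)$, just as separate markets do.

The proof exploits the fact that a learner is free to react to patterns that correspond to no outcome. We construct a learner that reacts to a spurious vector $\vb$, except when the trades also correlate with a second hidden vector $\g$. At multiples of $\vb+\g$ and $\vb-\g$ the reduction sees nothing unusual, so it must quote a low cost. Convexity forces a low cost at their midpoint as well. But there the reduction cannot tell whether $\vb$ is spurious or real.

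Three questions remain open. Theorem~\ref{thm:memory} concerns black-box reductions, and we do not know of an explicit security space that separates the two models under a standard complexity assumption. We do not know whether the logarithmic factors in Theorem~\ref{thm:main} are needed. Finally, our running time is polynomial in the number of securities, as in~\cite{ACV10}, and we do not know whether the equivalence extends to exponentially many.

\appendix
\section*{Appendix}
\setcounter{section}{1}

We use the standard conventions for convex optimization. The set $\Pi$ and the unit ball of the norm are given by membership oracles, together with their rational affine hulls, a center, and inner and outer radii within those hulls. Running times are also polynomial in the length of these data and of the queries. A bounded convex function on such a set, if it can be evaluated to any accuracy in polynomial time, can be minimized to any additive accuracy in polynomial time. This follows by applying the reduction from weak optimization to weak membership~\cite[Section~4.3]{GLS88} to its epigraph. Nesting this fact twice gives nearly optimal strategies for both players of a continuous convex-concave game on two such sets, and such a game has a value by the minimax theorem. All the quantities below have polynomially bounded magnitude, and all optimizations are to additive accuracy of order $\tau$. Their solutions can therefore be taken to be feasible rational points of polynomial length.

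\subsection{Proof of Proposition~\ref{prop:converse}}

Fix a horizon $n$ and let $\alpha=\sqrt{2\beta\Lambda/n}$. In each round, predict the posted prices and then buy $\alpha\r_s$. After any $n'\le n$ rounds, the bound on the loss gives
\[
\alpha\,h(\r_1+\cdots+\r_{n'})\le\Lambda+\alpha\sum_{s\le n'}\p_s\cdot\r_s+\frac{n\alpha^2}{2\beta},
\]
so the regret is at most $\sqrt{2\Lambda n/\beta}$. Restarting with horizons $1,2,4,\ldots$ multiplies this bound by at most $\sqrt2/(\sqrt2-1)<\sqrt{12}$. \qed

\subsection{Proof of Lemma~\ref{lem:anchor}}

For $\x\in\Pi$, the largest feasible intercept is $a_S(\x)=\min_{\sigma'}\,(u(\sigma')-\x\cdot\z(\sigma'))$, where $\sigma'$ ranges over the one-step extensions of runs in $S$. Hence $U_S(\z)=\max_{\x\in\Pi}\,(\x\cdot\z+a_S(\x))$.

Consider a distribution over one-step extensions that gives probability $\lambda_{\sigma,k}$ to the run $\sigma\in S$ followed by the step $(k,\s_{\sigma,k}/\lambda_{\sigma,k})$, where $\|\s_{\sigma,k}\|\le\lambda_{\sigma,k}\delta_k$. Its mean position $\bar\z$ and mean balance $\bar u$ are linear in the variables $(\lambda,\s)$, which range over a compact convex set. By the minimax theorem,
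\[
U_S(\z)=\min_{\lambda,\s}\Big(\bar u+\max_{\x\in\Pi}\x\cdot(\z-\bar\z)\Big).
\]
Solve this program approximately, and let $u\le U_S(\z)+\tau$ be an upper bound on the value of the solution found. By Carath\'eodory's theorem in $\reals^{K+1}$, whose proof is an efficient algorithm, we can reduce the support of the distribution to $K+2$ runs without changing $(\bar\z,\bar u)$. Add these runs to $S$ to form $S'$.

Let $\ell\in F(S')$ have slope $\x$, so that $\ell(\z)=\ell(\bar\z)+\x\cdot(\z-\bar\z)$. Averaging the constraints $\ell(\z(\sigma'))\le u(\sigma')$ over the distribution gives $M:=u-\ell(\z)\ge0$. Next, average~\eqref{eq:feasible} over the new runs $\sigma'$, and write $\bar\p_k$ for the mean of $\p(\sigma',k)$. By convexity of the norm, $\ell(\z)+\delta_k\|\x-\bar\p_k\|_*\le u+\delta_k^2$. That is,
\[
\|\x-\bar\p_k\|_*\le M/\delta_k+\delta_k\qquad\text{for }k=1,\ldots,m.
\]
Let $\y$ be the slope of a member of $F(S')$ whose value at $\z$ is largest. It obeys the same bound with a gap no larger than $M$, so $\|\x-\y\|_*\le2M/\delta_k+2\delta_k$ for every $k$.

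If $M\ge1/4$, then $\|\x-\y\|_*^2\le4\le16M$. Otherwise take the smallest $\delta_k$ that is at least $\sqrt M$. Then $\delta_k^2\le\max\{4M,\tau\}$ and $\|\x-\y\|_*\le4\delta_k$, which gives the claim. \qed

\subsection{Proof of Lemma~\ref{lem:depth}}

Fix $\w^0,\w^1\in\Delta_n$ with midpoint $\w$, and let $\Gamma=\Phi(\w)-\frac12\Phi(\w^0)-\frac12\Phi(\w^1)$. The main step is to show that
\begin{equation}\label{eq:strong}
\eta\,\Gamma\ge\|\x(\w^0)-\x(\w^1)\|_*^2/\kappa .
\end{equation}

Let $\pi$ be an optimal code for $\w$. Draw a fair bit $\xi$, then $J\sim\w^\xi$, and then $(Y_1,\ldots,Y_m)\sim\pi^J$. For $k\le m$, put $W_k=(Y_{k-1},Y_k)$ and $\tau_k=\delta_k^2$. Put $W_{m+1}=(Y_m,J)$ and $\tau_{m+1}=\tau$. Since $I(J;W_{m+1})=\Ent(\w)$,
\[
\Phi(\w)=\sum_{k=1}^m\E\,d(J,Y_k)+\sum_{k=1}^{m+1}\tau_k\,I(J;W_k).
\]
Using the same code for $\w^0$ and $\w^1$ bounds $\frac12\Phi(\w^0)+\frac12\Phi(\w^1)$ from above by the same expression with $I(J;W_k\mid\xi)$ in place of $I(J;W_k)$. Given $J$, the variable $W_k$ is independent of $\xi$, so $I(J;W_k)=I(\xi;W_k)+I(J;W_k\mid\xi)$. Therefore
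\begin{equation}\label{eq:gap}
\Gamma\ge\sum_{k=1}^{m+1}\tau_k\,I(\xi;W_k).
\end{equation}

We next bound the distortion at each scale. Change the code by replacing $Y_k,\ldots,Y_m$ with $J^*$. This leaves the terms of $\Psi$ with index below $k$ unchanged, and the remaining terms then sum to at most $\sum_{k'\ge k}\delta_{k'}^2\log T\le\frac43\delta_k^2\log T$. Since $\pi$ is optimal and all terms are nonnegative, $\E\,d(J,Y_k)\le\frac43\delta_k^2\log T$.

Give each label a location by setting $\y(i)=\y_i$, $\y(j^*)=\x_j$, and $\y(Y_0)=\0$. By~\eqref{eq:list}, and because $\tau\le\delta_k^2$ and $\log T\ge1$,
\[
\E\|\x_J-\y(Y_k)\|_*^2\le150\,\delta_k^2\log T\qquad\text{for }k=1,\ldots,m.
\]
This also holds for $k=0$ with $\delta_0=1$. Let $Z_k=\y(Y_k)-\y(Y_{k-1})$ for $k\le m$, and let $Z_{m+1}=\x_J-\y(Y_m)$. Then $\x_J=\sum_kZ_k$, each $Z_k$ is a function of $W_k$, and by the triangle inequality $\E\|Z_k\|_*^2\le1500\,\tau_k\log T$.

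Let $P_0$ and $P_1$ be the laws of $W_k$ given $\xi=0$ and $\xi=1$, and let $P$ be their average. Pinsker's inequality, applied to the law of $\xi$ given $W_k=\omega$, yields
\[
I(\xi;W_k)\ge2\sum_\omega P(\omega)\Big(\frac{P_0(\omega)}{2P(\omega)}-\frac12\Big)^2=\frac18\sum_\omega\frac{(P_0(\omega)-P_1(\omega))^2}{P(\omega)} .
\]
By the Cauchy--Schwarz inequality,
\[
\big\|\E[Z_k\mid\xi=0]-\E[Z_k\mid\xi=1]\big\|_*\le\sum_\omega|P_0(\omega)-P_1(\omega)|\,\|Z_k(\omega)\|_*\le\sqrt{12000\,\tau_k\,I(\xi;W_k)\log T}.
\]
Sum over $k$, apply Cauchy--Schwarz again, and use~\eqref{eq:gap}. This gives $\|\x(\w^0)-\x(\w^1)\|_*^2\le12000\,(m+1)\,\Gamma\log T$, which implies~\eqref{eq:strong}.

The function $\Phi$ is continuous, so $f_\q$ has a maximizer $\w^*$. For any $\w$, write $e=\|\x(\w)-\x(\w^*)\|_*$. Applying~\eqref{eq:strong} to $\w$ and $\w^*$ gives $C_0(\q)\ge\frac12C_0(\q)+\frac12f_\q(\w)+e^2/\kappa$, that is, $f_\q(\w)\le C_0(\q)-2e^2/\kappa$. Hence
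\[
f_{\q+\r}(\w)=f_\q(\w)+\x(\w)\cdot\r\le C_0(\q)+\x(\w^*)\cdot\r+e\|\r\|-\frac{2e^2}\kappa\le C_0(\q)+\x(\w^*)\cdot\r+\frac{\kappa\|\r\|^2}8 .
\]
Also $C_0(\q+\r)\ge f_{\q+\r}(\w^*)=C_0(\q)+\x(\w^*)\cdot\r$. So $C_0$, which is convex as a maximum of affine functions, is differentiable with gradient $\x(\w^*)\in\Pi$, and both inequalities of the lemma follow. \qed

\subsection{Proof of Lemma~\ref{lem:consistent}}

\paragraph{The entries form a list.} The sets $F(S)$ only shrink. So for $i\le j$, the function $\ell_j$ belongs to the set $F(S')$ from the last application of Lemma~\ref{lem:anchor} at query $i$. This gives~\eqref{eq:list}. For the same reason, every candidate $\ell$ in the game has nonnegative distortion at all earlier anchors.

\paragraph{Running time.} The payoff depends on $\pi^j$ only through the laws of the pairs $(Y_{k-1},Y_k)$. Any pair laws with matching marginals arise from a Markov chain, so codes form a flow polytope of dimension $O(mt^3)$. The payoff is convex on this polytope, because mutual information is convex in the channel.

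By~\eqref{eq:shift}, the payoff is nondecreasing in the intercept of $\ell$. We may thus take the intercept to be $a_S(\x)$, where $\x$ is the slope and $a_S$ is the concave function from the proof of Lemma~\ref{lem:anchor}. In the variables $\w$ and $\tilde\x=w_t\x$, the contribution of $\ell$ to $G$ is
\[
(1-c)\,w_t\,a_S(\tilde\x/w_t)+\tilde\x\cdot\Big(\q-\sum_{i<t}c_i\z_i\Big)+w_t\sum_{i<t}c_iu_i .
\]
This is concave in $(\w,\tilde\x)$ and affine in $\pi$. Mutual information is concave in $\w$, and the other terms are bilinear. So $G$ is a continuous convex-concave game on compact convex sets, and steps 1, 3, and 4 take time polynomial in the size of the stored data.

Let $B=\max_{s\le t}\|\q_s\|$. Since $c\le1/3$, induction gives $\|\z_t\|\le3B$. Putting all weight on entry $t$ and choosing $\ell$ to be a true payoff shows that $\val(S)\ge h(\q_t)\ge-B$. The code that uses only private labels shows that $\val(S)\le mL+B+\log T$. Each return to step 1 lowers $\val(S)$ by more than $\tau$, so there are at most $(2B+mL+\log T)/\tau$ returns. Each pass adds at most $K+2$ runs, each one step longer than a stored run. The stored data therefore stay of polynomial size.

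\paragraph{Lower bounds.} We have just seen that $v_t\ge h(\q_t)$. Take any code for the final list. Under the weights $\w^t$, only entries $1,\ldots,t$ occur, and of these only entry $t$ can use the label $t$. Replace that label by $t^*$. This does not increase the distortion, and by the data processing inequality it does not increase any mutual information. The result is a code allowed in the game. Hence $f_{\q_t}(\w^t)\ge\min_{\pi'}G(\w^t,\ell_t,\pi')\ge v_t-\tau$.

\paragraph{Upper bound.} Let $\pi$, $S$, and $S'$ be those of the last pass at query $t$. The test in step 3 gives $\val(S)\le v_t+5\tau$. Let $g(\w)$ be the payoff $G(\w,\ell,\pi)$ with the number $\ell(\z_t)$ in~\eqref{eq:shift} replaced by $u_t$. This number has coefficient at most $1$ in $G$, and $u_t\le U_S(\z_t)+\tau$. So by step 1,
\[
g(\w)\le\val(S)+2\tau\le v_t+7\tau\qquad\text{for all }\w\in\Delta_t .
\]

Now let $\w$ be any weight vector on the final list, and let $\tilde\w\in\Delta_t$ be the law of $\min\{J,t\}$. Define a code $\pi'$ as follows. Each entry $j<t$ uses $\pi^j$. Each entry $j\ge t$ uses $\pi^t$ with $t^*$ replaced by $t$. The labels then depend on $J$ only through $\min\{J,t\}$, and the replacement is one-to-one on the labels in use. So every mutual information in $\Psi(\w,\pi')$ equals the corresponding one for $\tilde\w$ and $\pi$.

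It remains to compare the terms that are linear in the weights. For $j<t$, the coefficient of $w_j$ is the same as in $g$. Let $c_t$ be $\eta$ times the expected number of occurrences of $t^*$ under $\pi^t$, so that $c_t\le1/3\le1-c$. For $j\ge t$, by~\eqref{eq:shift}, the coefficient of $w_j$ is
\[
\ell_j(\q_t)+\sum_{i\le t}c_i\,d(j,i)=(1-c)\,u_t+\sum_{i<t}c_iu_i-(1-c-c_t)\,d(j,t)\le(1-c)\,u_t+\sum_{i<t}c_iu_i .
\]
The right side is the coefficient of $\tilde w_t$ in $g$. Therefore
\[
f_{\q_t}(\w)\le\sum_jw_j\ell_j(\q_t)+\eta\Psi(\w,\pi')+\tau\log T\le g(\tilde\w)+\tau\log T\le v_t+8\tau\log T .
\]
Maximizing over $\w$ completes the proof. \qed

\subsection{Proof of Lemma~\ref{lem:pisier}}

Let $\xi_1,\xi_2,\ldots$ be independent random signs. Following Pisier, define
\[
V(\q)=\sup\ \E\Big[h\Big(\q+\sum_{s\le n}\xi_s\r_s\Big)-4\sum_{s\le n}\|\r_s\|^2\Big],
\]
where the supremum is over all $n$ and all choices of $\r_s$ as a function of $\xi_1,\ldots,\xi_{s-1}$. Then $V$ is convex, $V\ge h$, and $V(\q+\r)\le V(\q)+h(\r)$. In particular $V\le h+V(\0)$.

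To bound $V(\0)$, fix a choice of the $\r_s$, which by continuity we may take to be rational. Let $\delta>0$ be a rational number smaller than the norm of every nonzero bundle used. Replace each move $\pm\r$ by a simple random walk with steps $\pm\r/N$, where $N=\lceil\|\r\|/\delta\rceil$, stopped when it reaches $\pm\r$. This walk takes $N^2\le4\|\r\|^2/\delta^2$ steps in expectation, and it ends at either point with equal probability. Show all these small steps, divided by $\delta$, to the learner. If there are $n'$ of them, then $h(\sum_s\xi_s\r_s)$ exceeds the sum of the inner products of predictions with steps by at most $\delta\sqrt{Ln'}\le L/4+\delta^2n'$. That sum has mean zero by optional stopping. Taking expectations gives $V(\0)\le L/4$.

Prefixing one move $\pm\r$ to any two choices shows that $V(\q)\ge\frac12V(\q+\r)+\frac12V(\q-\r)-4\|\r\|^2$. So for any subgradient $\x$ of $V$ at $\q$,
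\[
0\le V(\q+\r)-V(\q)-\x\cdot\r\le V(\q+\r)+V(\q-\r)-2V(\q)\le8\|\r\|^2 .
\]
Hence $V$ is differentiable, with the stated bound on $D_V$. Finally, $\x\cdot\r\le V(\q+\r)-V(\q)\le h(\r)$ for all $\r$, so $\x\in\H$. \qed

\subsection{Proof of Theorem~\ref{thm:main}}

Let $m\ge2$ be the least integer for which $9\kappa\tau\log T\le\epsilon^2$. Then $m=O(\log(\epsilon^{-1}\log T))$, and $1/\tau$ is polynomial in $1/\epsilon$ and $\log T$. Run the procedure of Section~\ref{sec:grow} on the queries $\q_t'=\q_t/(\kappa\beta)$, and multiply the costs it reports by $\kappa\beta$. Lemma~\ref{lem:consistent} gives the running time.

Let $C_0$ be the cost function of the final list, let $V'=V-L-3$, and define
\[
C_1=A(C_0,V'),\qquad\text{where}\quad A(a,b)=\max_{\theta\in[0,1]}\big(\theta a+(1-\theta)b+\theta(1-\theta)\big).
\]
The function $C_1$ is convex, as a maximum of convex functions. We have $A(a,b)=b+\phi(a-b)$, where $\phi(x)$ equals $0$ for $x\le-1$, equals $(x+1)^2/4$ on $[-1,1]$, and equals $x$ for $x\ge1$. So $C_1$ is differentiable, and $\nabla C_1$ is a convex combination of $\nabla C_0$ and $\nabla V$, which lies in $\Pi$.

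\paragraph{Depth.} Both $D_{C_0}$ and $D_V$ are at most $\kappa\|\r\|^2/8$. The function $A$ is nondecreasing in each argument, and adding a constant to both arguments adds that constant to $A$. Since $\phi'$ is $\frac12$-Lipschitz and $|(\nabla C_0(\q)-\nabla V(\q))\cdot\r|\le2\|\r\|$,
\begin{align*}
C_1(\q+\r)&\le A\big(C_0(\q)+\nabla C_0(\q)\cdot\r,\ V'(\q)+\nabla V(\q)\cdot\r\big)+\kappa\|\r\|^2/8\\
&\le C_1(\q)+\nabla C_1(\q)\cdot\r+\|\r\|^2+\kappa\|\r\|^2/8 .
\end{align*}
So $C_1$ has depth $1/\kappa$, and $C(\q):=\kappa\beta\,C_1(\q/(\kappa\beta))$ has depth $\beta$.

\paragraph{Loss.} We have $C_1\ge V'\ge h-L-3$ and $C_1(\0)\le\max\{C_0(\0),V'(\0)\}+1\le mL+\log T+1$. So the worst-case loss of $C$ is $O(\kappa\beta(mL+\log T))=O(\beta L\log^4(T/\epsilon))$.

\paragraph{Accuracy.} By Lemma~\ref{lem:consistent}, $C_0(\q_t')\ge h(\q_t')-\tau>V'(\q_t')+1$. Hence $C_1=C_0$ in a neighborhood of $\q_t'$. By the same lemma, the cost reported by the procedure is within $9\tau\log T$ of $C_0(\q_t')$, and $C_0(\q_t')-f_{\q_t'}(\w^t)\le9\tau\log T$. The first fact gives $|\hat C_t-C(\q_t)|\le9\kappa\beta\tau\log T\le\beta\epsilon$. The second, with Lemma~\ref{lem:depth}, gives $\|\hat\p_t-\nabla C(\q_t)\|_*^2\le\frac92\kappa\tau\log T\le\epsilon^2$. \qed

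\subsection{Proof of Corollary~\ref{cor:ftrl}}

Apply Theorem~\ref{thm:main} with $\beta=1$, $T=n$, and $\epsilon=1/n$, and in round $t$ predict the prices quoted at $\q_t=\gamma\sum_{s<t}\r_s$. Let $\Lambda=O(L\log^4n)$ be the loss of $C$, and let $R$ be its convex conjugate. Then $\nabla C(\q_t)$ maximizes $\x\cdot\q_t-R(\x)$, so it is the FTRL prediction. By the duality between smoothness and strong convexity, $R$ is $1$-strongly convex and $\nabla C$ is $1$-Lipschitz. The domain of $R$ lies in $\Pi$ because the prices do. Also $\inf R=-C(\0)$, and $R\le\Lambda-C(\0)$ on $\H$ by the definition of loss.

Summing the depth inequality along $\q_1,\ldots,\q_{n+1}$ bounds the regret by $\Lambda/\gamma+\gamma n/2+1$. The movement is at most $\gamma n+2$. Now take $\gamma$ of order $\sqrt{L/n}\,\log^2n$. \qed

\subsection{Proof of Proposition~\ref{prop:exact}}

Let $e=\beta\epsilon\le1/(64\beta)$, and let $\psi(\z)=\max\{0,1-4\|\z\|_2^2\}^2$. Then $\psi(\0)=1$, and $\psi$ vanishes outside the open Euclidean ball of radius $1/2$. Its gradient has Euclidean norm at most $4$ and is $32$-Lipschitz. Summing over the distinct queries, let
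\[
E(\q)=16e\|\q\|_2^2+\sum_t\big(\hat C_t-C(\q_t)\big)\,\psi(\q-\q_t).
\]
The balls around distinct integer points are disjoint, and each coefficient is at most $e$ in absolute value. So $C+E$ takes the required values, $E$ is convex, and $D_E(\q+\r,\q)\le32e\|\r\|_2^2\le\|\r\|_1^2/(2\beta)$. Since $E\ge-e$ and $E(\0)\le e$, adding $E$ increases the loss by at most $2e$. Finally, $\|\nabla E(\q)\|_\infty\le32e\|\q\|_\infty+4e$. \qed

\subsection{Proof of Theorem~\ref{thm:memory}}

By rescaling we may assume that $\beta=1$. Let $X=\{\x\in[-1,1]^K:\|\x\|_2\le\sqrt\nu\}$. Its support function is
\[
N(\s)=\max_{\x\in X}\x\cdot\s=\min_{\s'+\s''=\s}\big(\|\s'\|_1+\sqrt\nu\,\|\s''\|_2\big).
\]
If $\y$ has independent, mean-zero coordinates in $[-1,1]$, then Hoeffding's inequality applied to $\y\cdot\s''$ gives, as in~\cite{MS90},
\begin{equation}\label{eq:tail}
\Pr\big[\,|\y\cdot\s|>N(\s)\,\big]\le2e^{-\nu/2}\le\frac1{60Q}\qquad\text{for each fixed }\s .
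\end{equation}

\paragraph{Three instances.} We use the fact that online gradient descent, on a convex set of Euclidean diameter $D$ and with gradients of length at most $G$, has regret at most $\frac32GD\sqrt n$ after any number $n$ of rounds~\cite[Theorem~3.1]{H16}. Choose $\vb,\g\in\{\pm1\}^K$ and $\o^*\in\O$ independently and uniformly. Below, $\s$ denotes the sum of the bundles that the learner has seen so far.
\begin{itemize}
\item In the \emph{null} instance, all payoffs are $\0$. The learner runs gradient descent on $X$, and has regret at most $3\sqrt{\nu n}$ against every point of $X$.
\item In the \emph{real} instance, $\rhob(\o^*)=\vb/3$ and all other payoffs are $\0$. The learner acts as in the null instance until the first time that $\vb\cdot\s>3N(\s)$. It then switches for good to gradient descent on the segment from $\0$ to $\vb/3$, parametrized by $[0,1]$.
\item In the \emph{spurious} instance, all payoffs are $\0$. The learner is the same as in the real instance, except that it switches at the first time that both $\vb\cdot\s>3N(\s)$ and $|\g\cdot\s|\le N(\s)$.
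\end{itemize}
In the real instance, $h(\s)\le N(\s)$ until the round that triggers the switch. That round adds at most $2$ to the regret, and the later rounds add at most $\sqrt n/2$. The total is at most $6\sqrt{\nu n}$. In the other two instances the only comparator is $\0$, which lies in both $X$ and the segment. So all three learners are $L$-learners.

For each instance, fix any cost function of depth $1$ that is within $1$ of the reduction's output. Call these $C^{\rm null}$, $C^{\rm real}$, and $C^{\rm spur}$. It suffices to show that $C^{\rm real}$ has large loss for some $\vb$ and $\o^*$.

\paragraph{The reduction confuses the instances.} Let $\alpha=1/12$ and $\y^\pm=(\vb\pm\g)/2$. We claim that each of the following four events fails with probability at most $1/60$.
\begin{itemize}
\item[(a)] On input $\0$, the outputs in the real and null instances agree.
\item[(b$^\pm$)] On input $\alpha\y^\pm$, the outputs in the spurious and null instances agree.
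\item[(c)] On input $\alpha\vb/2$, the outputs in the real and spurious instances agree.
\end{itemize}

For (a), the calls made in the null instance are independent of $\vb$ and $\o^*$. The real instance answers them identically unless some running sum has $\vb\cdot\s>3N(\s)$ or some lookup is at $\o^*$. Each call has probability at most $1/(60Q)$ of doing so, by~\eqref{eq:tail} and because $2^{-\nu}\le2e^{-\nu/2}$.

For (b$^+$), condition on $\y^+$, which fixes the calls made in the null instance. The coordinates of $\y^-$ are then independent and have mean zero. A switch in the spurious instance requires $\y^-\cdot\s=(\vb\cdot\s-\g\cdot\s)/2>N(\s)$, so~\eqref{eq:tail} applies. The argument for (b$^-$) is symmetric.

For (c), condition on $\vb$, and run the reduction with the learner of the real instance and with all payoffs $\0$. Its calls are independent of $\g$ and $\o^*$. The real instance answers them identically unless some lookup is at $\o^*$. The spurious instance answers them identically unless some running sum has $|\g\cdot\s|>N(\s)$. The same union bound applies.

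\paragraph{The loss is large.} Suppose that all four events occur. The point $\alpha\vb/2$ is the midpoint of $\alpha\y^+$ and $\alpha\y^-$. Each exchange of one cost function for another, at a point where the outputs agree, costs at most $2$. By (a) and (c), then the convexity of $C^{\rm spur}$, and then (b$^\pm$),
\begin{align*}
C^{\rm real}(\alpha\vb/2)-C^{\rm real}(\0)&\le C^{\rm spur}(\alpha\vb/2)-C^{\rm null}(\0)+4\\
&\le\tfrac12C^{\rm null}(\alpha\y^+)+\tfrac12C^{\rm null}(\alpha\y^-)-C^{\rm null}(\0)+6\\
&=Z+\tfrac\alpha2\nabla C^{\rm null}(\0)\cdot\vb+6,
\end{align*}
where $Z\ge0$ is the average of the two divergences $D_{C^{\rm null}}(\alpha\y^\pm,\0)$.

The function $C^{\rm null}$ does not depend on $\vb$ or $\g$. The coordinates of each of $\y^+$ and $\y^-$ are independent, with mean $0$ and variance $1/2$. Adding them one at a time and applying the depth inequality gives $\E Z\le\alpha^2K/4$. So $Z\le\alpha^2K$ with probability at least $3/4$. By symmetry, $\nabla C^{\rm null}(\0)\cdot\vb\le0$ with probability at least $1/2$.

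Since $1/2-1/4-4/60>0$, some choice of $\vb$, $\g$, and $\o^*$ satisfies all of these conditions. In the corresponding real instance, the bundle $\alpha\vb/2$ costs at most $\alpha^2K+6$ and pays $\alpha K/6$ in outcome $\o^*$. The loss is therefore at least $K/72-K/144-6=K/144-6$. \qed

\end{document}
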